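\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}

\title{Tail trends over long records: optimal estimation of relative risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast does the chance of an extreme event change over time? In the model of de Haan, Klein Tank and Neves, the probability of exceeding a high level is multiplied by $e^{cs}$ at time $s$. The existing limit theory keeps the relative risk between the two ends of the record bounded, which excludes a record that simply grows longer. We remove this restriction and use no extreme value condition. With $N$ observations, the relative risk may be as large as $e^{\eps N}$. Over this range we find the minimax rate for the trend, attain it with a rank estimator, and prove asymptotic normality. The variance is the smallest possible when the relative risk is $e^{o(N)}$. For polynomial speeds of convergence in the model, ignorance of the speed costs an iterated logarithm. The range cannot be widened by more than a constant factor.
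\end{abstract}

\section{Introduction}

Whether heavy storms are becoming more frequent is a question about the tail of the distribution $F_s$ of rainfall at time $s$. De Haan, Klein Tank and Neves \cite{HKN} proposed the model
\begin{equation}\label{old}
\lim_{x\uparrow x^*}\frac{1-F_s(x)}{1-F_0(x)}=e^{cs},
\end{equation}
with $x^*$ the right endpoint of $F_0$. They take $n$ independent observations at each of $m+1$ fixed times and let $n\to\infty$. Their main theorem says that three estimators of $c$ are consistent if $F_0$ is in a max-domain of attraction, and asymptotically normal under second order conditions.

A real record grows in the other direction: the number of days in a year is fixed and the number of years increases. To cover both situations, and those in between, consider independent $X_1,\dots,X_N$ observed at times $0\le s_1\le\dots\le s_N\le1$, repetitions allowed. Since time has been rescaled, $c$ is proportional to the length of the record and need not stay bounded. Write
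\[
\bar F_i(x)=P\{X_i>x\},\qquad \tau=1+|c|,\qquad W=N/\tau .
\]
Thus the risk changes by a bounded factor over $W$ consecutive observations.

Fix $p_0\in(0,\frac12]$. An \emph{envelope} is a non-decreasing function $\omega:[0,p_0]\to[0,\frac12]$. The law of the sample belongs to $\cP(c,\omega)$ if there is a continuous non-increasing function $\Lambda$, with $\Lambda(-\infty)=\infty$ and $\Lambda(\infty)=0$, such that for all $i$
\begin{equation}\label{model}
|\bar F_i(x)-\lambda_i(x)|\le\lambda_i(x)\,\omega(\lambda_i(x))\quad\text{whenever}\quad\lambda_i(x):=e^{cs_i}\Lambda(x)\le p_0 .
\end{equation}
The shape of $\Lambda$ and the central parts of the distributions are arbitrary. We put $\omega=1/p_0$ on $(p_0,\infty)$, so that the inequality in \eqref{model} holds for all $x$. At finitely many fixed times, \eqref{model} with $\omega(0+)=0$ follows from the first order assumptions of \cite{HKN} (Appendix \ref{AppRel}). A typical example, valid for all $c$ with a single envelope $\omega(p)=Cp^\beta$, is $X_i=e^{c\gamma s_i}Z_i$ with i.i.d.\ $Z_i$ and $P\{Z_i>x\}=x^{-1/\gamma}(1+O(x^{-\beta/\gamma}))$.

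A level that is high for all the $X_i$ is exceeded only about $W$ times or fewer, and $W$ may be bounded. So the threshold has to move with time, along a curve that is unknown. We construct the estimators in four steps.

\begin{description}
\item[(i)] Fix an integer $L\ge2$. Let $\cA$ be the set of indices congruent to $1$ modulo $L$, let $\cB$ be a union of other residue classes, and let $\cJ=\{j\in\cB:j\ge N/L\}$. Given thresholds $u_j$, weights $a_j\ge0$ and an integer lag $g\ge0$, put
\[
Y_j=\sum_{i\in\cB,\,i\le j-g}I_{\{X_i>u_j\}},\qquad w_j(\theta)=e^{\theta s_j}\Big/\sum_{i\in\cB,\,i\le j-g}e^{\theta s_i}.
\]
By \eqref{model}, $w_j(c)Y_j$ is nearly unbiased for $\bar F_j(u_j)$. We therefore estimate $c$ by the zero of the non-increasing function
\begin{equation}\label{Phi}
\Phi(\theta)=\sum_{j\in\cJ}a_j\bigl(I_{\{X_j>u_j\}}-w_j(\theta)Y_j\bigr),
\end{equation}
or by $0$ if there is no unique zero. Below, $\bar s_j(\theta)$ is the mean of $\{s_i:i\in\cB,\,i\le j\}$ with weights $e^{\theta s_i}$.

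\item[(ii)] The thresholds are taken from $\cA$. They depend on a provisional trend $b\ge0$, a nominal probability $q$ and a minimal rank $r\ge1$. Put
\[
\mu_{j,h}=q\sum_{i\in\cA,\,i\le h}e^{b(s_i-s_j)} .
\]
Let $h$ be the first index $\ge j$ with $\mu_{j,h}\ge r$, and let $u_j$ be the $\lceil\mu_{j,h}\rceil$-th largest of $\{X_i:i\in\cA,\,i\le h\}$. If this does not exist, $u_j=\infty$. When $qW$ is small, $h$ lies well after $j$: levels that become common later serve as very high thresholds now.

\item[(iii)] Let $R^+$ be the number of $j>N/2$ with $X_j>\max_{i<j}X_i$, and let $R^-$ be the same count for the reversed sequence. If $R^->R^+$, reverse time, and change the sign of the estimate at the end. Let $b$ be the smallest of $1,2,4,\dots$ exceeding $\max(R^+,R^-)$. Take $L=2$, $r=1$, $a_j=1$, and let $q$ run through $2^{-\nu}$, $1\le\nu\le\log^2N$. Write $\Phi_q$ for \eqref{Phi} and $Z_q=\sum_{j\in\cJ}I_{\{X_j>u_j\}}$.

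The \emph{basic estimator} $\hat c_{k,g}$ is the zero of $\Phi_q$ for the smallest $q$ with $Z_q\ge k$. For the \emph{adaptive estimator} $\hat c^{\,\rm a}$ take $g=0$ and $\zeta=3\log\log N$, and intersect the intervals
\begin{equation}\label{intervals}
\bigl\{\theta:|\Phi_q(\theta)|\le30p_0^{-1}\sqrt{\zeta(Z_q+\zeta)}\bigr\}
\end{equation}
in increasing order of $q$. Then $\hat c^{\,\rm a}$ is the point nearest to $0$ in the last non-empty intersection. An undefined estimator is set to $0$.

\item[(iv)] For the \emph{weighted estimator} $\hat c^{\,\rm w}$ take $L\ge3$. Let $\tilde c$ be $\hat c_{\lceil k/L\rceil,0}$ computed from the indices divisible by $L$, and reverse time if $\tilde c<0$. Let $\cB$ consist of the $L-2$ classes other than this one and $\cA$. Use \eqref{Phi} with
\[
b=|\tilde c|,\qquad q=k/N,\qquad g=0,\qquad a_j=s_j-\bar s_{j-1}(b).
\]
Let $\hat I$ be the value of $-\Phi'$ at the zero.
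\end{description}

The closest work after \cite{HKN} is that of Einmahl, de Haan and Zhou \cite{EHZ} and of Mefleh et al.\ \cite{MBDK}. These papers allow one observation per time point, but they use a common threshold and a bounded relative risk. Appendix \ref{AppAlt} discusses them and records the origin of the ideas that we borrow. The main differences are the following.
\begin{itemize}
\item The results are uniform over $|c|\le\eps N$. They include a fixed number of observations per year, with a small fixed yearly trend, over a growing number of years.
\item The rate of convergence, the variance and the range of $c$ come with lower bounds, valid for all estimators.
\item Slowly varying envelopes are included. For these the relative error is of smaller order in a long record than in a short one.
\end{itemize}

Section \ref{SecRes} states the results and Section \ref{SecPr} proves them. A lemma on order statistics is deferred to Appendix \ref{AppOS}.

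\section{Results}\label{SecRes}

Fix constants $\kappa\ge1$ and $B\ge1$. The times, the trend $c$, the envelope $\omega$ and the law in $\cP(c,\omega)$ may all depend on $N$, so the limit statements below are uniform. We assume throughout that $\omega(p_N)\to0$ whenever $p_N\to0$.

\medskip\noindent{\sc Condition D}\quad The empirical variance of $s_1,\dots,s_N$ is at least $1/\kappa$, and for $i\le j$
\[
\frac{j-i}{\kappa W}-\kappa\le\tau(s_j-s_i)\le\frac{\kappa(j-i)}W+\kappa .
\]

\noindent{\sc Condition R}\quad $\tau\le\eps_0N$, where $\eps_0>0$ is a sufficiently small constant depending only on $\kappa$, $p_0$, $B$ and $L$.

\medskip
For bounded $c$ these conditions require only that the variance of the times stay away from zero. Put
\[
\bar\omega(p)=\sup_{t\ge1}t^{-B}\omega(tp).
\]
Then also $\bar\omega(p_N)\to0$ whenever $p_N\to0$. Call $\omega$ \emph{regular} if it does not depend on $N$ and $\bar\omega\le C\omega$ for some $C$. By Potter's bounds, a fixed envelope that varies regularly at zero with index in $[0,B)$ is regular. Define
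\begin{equation}\label{rate}
\psi_N=\inf\Bigl\{\frac{\omega(p)}{1+l}+\Bigl(\frac{e^l}{Np}\Bigr)^{1/2}:\ 0<p\le p_0,\ 0\le l\le|c|\Bigr\}.
\end{equation}
For example,
\[
\psi_N\asymp N^{-\beta/(2\beta+1)}\ \text{ if }\omega(p)\asymp p^\beta,\qquad
\psi_N\asymp\frac{(\log N)^{-\alpha}}{\min(\tau,\log N)}\ \text{ if }\omega(p)\asymp\Bigl(\log\frac1p\Bigr)^{-\alpha}.
\]

\begin{thm}\label{ThmRate}
Assume Conditions D and R.
\begin{enumerate}
\item If $k\to\infty$ and $k/N\to0$, then $(\hat c_{k,0}-c)/\tau=O_P\bigl(\bar\omega(k/N)+k^{-1/2}\bigr)=o_P(1)$.
\item Let $\omega$ be regular. There is a choice of $k$ and $g$, depending only on $\omega$, $\kappa$ and the data, such that
\[
\hat c_{k,g}-c=O_P(\tau\psi_N).
\]
Conversely, there is $\eps>0$ such that every estimator $\hat c$ satisfies, for large $N$,
\[
\max_{c'\in\{c,\,c+2\eps\tau\psi_N\}}\ \sup_{P\in\cP(c',\omega)}P\{|\hat c-c'|\ge\eps\tau\psi_N\}\ge\tfrac14 .
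\]
\item For every regular $\omega$,
\[
\hat c^{\,\rm a}-c=O_P\Bigl(\tau\inf_{p\le p_0}\Bigl\{\omega(p)+\Bigl(\frac{\log\log N}{Np}\Bigr)^{1/2}\Bigr\}\Bigr).
\]
For $\omega(p)=p^\beta/2$ this is $\tau(\log\log N/N)^{\beta/(2\beta+1)}$. No estimator has an error of smaller order uniformly over these classes, with $\beta$ in a non-degenerate interval and the trend within $\tau/2$ of $c$.
\end{enumerate}
\end{thm}

For the limit distribution, direct time so that $c\ge0$, let $\bar s_j$ be the mean of all of $s_1,\dots,s_j$ with weights $e^{cs_i}$, and put
\begin{equation}\label{info}
I_N=\frac kN\sum_{j=2}^N(s_j-\bar s_{j-1})(s_j-\bar s_j).
\end{equation}
We shall see that $I_N\asymp k/\tau^2$. We write $\asymp_P$ when a ratio and its reciprocal are both $O_P(1)$.

\begin{thm}\label{ThmAN}
Assume Conditions D and R, $k/N\to0$ and $\min(\tau,\log N)=o(\sqrt k)$.
\begin{enumerate}
\item If $\sqrt k\,\bar\omega(k/N)\to0$ and $r=1$, then $\hat I\asymp_Pk/\tau^2$ and
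\begin{equation}\label{CLT}
\hat I^{1/2}(\hat c^{\,\rm w}-c)\dto\mathcal N(0,1).
\end{equation}
\item Let $\tau=o(N)$ and $r=\lceil\min\{k,N/(1+|\tilde c|)\}^{1/2}\rceil$. Then \eqref{CLT} holds under the weaker condition
\begin{equation}\label{bias}
\sqrt k\,\omega(tk/N)\le o(1)+O(1)(t^B-1)\quad\text{uniformly in }t\ge1 .
\end{equation}
For large $L$ we have $|\hat I/I_N-1|\le C/L+o_P(1)$, with $C$ depending only on $\kappa$. Hence $I_N^{1/2}(\hat c^{\,\rm w}-c)\dto\mathcal N(0,1)$ if $L\to\infty$ slowly enough.
\item The variance $1/I_N$ in part 2 is optimal. For the same times, $c$ and $k$, there are laws $P_y$, $y\in\mathbb R$, with trends $c+yI_N^{-1/2}$ and envelopes satisfying \eqref{bias}, such that under $P_0$
\[
\log(dP_y/dP_0)=yS_N-y^2/2+o_P(1),\qquad S_N\dto\mathcal N(0,1).
\]
\end{enumerate}
\end{thm}

Part 3 gives optimality through the convolution theorem \cite[Theorem 3.11.2]{VW}: if the error of an estimator, multiplied by $I_N^{1/2}$, has the same limit law under every $P_y$, then that law is the convolution of $\mathcal N(0,1)$ with another law.

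The constant in Condition R cannot be replaced by a sequence tending to infinity, however slowly.

\begin{thm}\label{ThmRange}
Let $s_i=i/N$, $\omega(p)=p^\beta/2$ with $\beta>0$, and $M_N\to\infty$. There are $c\sim c'$ in $[N,M_NN]$ with
\[
|c'-c|\big/\bigl(cN^{-\beta/(2\beta+1)}\bigr)\to\infty
\]
such that, for every test of $\cP(c,\omega)$ against $\cP(c',\omega)$, the two maximal error probabilities have sum at least $1-o(1)$.
\end{thm}

\begin{rem}\rm
Take the design of \cite{HKN} with times $0,1/m,\dots,1$ and $k'$ upper order statistics at each, so that $k=(m+1)k'$. At $c=0$ their limit law for $\hat c^{(2)}$, the estimator they recommend, is $\sum_j(j/m)(B_j-B_0)/\sum_j(j/m)^2$ with independent standard normal $B_j$. Its variance tends to $9/4$ as $m$ grows, whereas $k'/I_N=12m/\{(m+1)(m+2)\}$. For $m=17$, as in their application, the two values are $2.29$ and $0.60$.
\end{rem}

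\begin{cor}
Suppose that $n$ observations are made at each time $0,1,\dots,m$, with $n$ fixed and $m\to\infty$. Let \eqref{model} hold with a fixed envelope $\omega(p)\asymp p^\beta$, $0<\beta<B$, and a fixed trend $c_*=c/m$ per unit time, $0<|c_*|\le\min(1,\eps_0n/2)$. Then the minimax rate for $c_*$ is $m^{-\beta/(2\beta+1)}$, and \eqref{CLT} holds if $\log^2m=o(k)$ and $k=o(m^{2\beta/(2\beta+1)})$.
\end{cor}

Indeed Condition D then holds with $\kappa=12$. We do not determine the best value of $\eps_0$, the constants in Theorem \ref{ThmRate}, or the optimal variance when $\tau\asymp N$. Nor do we show that the gain from $l>0$ in \eqref{rate} can be had without knowing $\omega$.

\section{Proofs}\label{SecPr}

Constants $C$ do not depend on $N$, on indices or on $q$. We pass to subsequences when convenient. The model and the conditions are invariant under time reversal. With $A=1+1/p_0$, relation \eqref{model} and monotonicity give
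\begin{equation}\label{crude}
\tfrac12\min(\lambda_i,p_0)\le\bar F_i\le A\lambda_i .
\end{equation}

In the lemmas we assume that $c\ge-C$ and that $b\ge0$ is non-random with $1+b\asymp\tau$. Suppose that $\tau/C-C\le\theta\le C\tau$, which covers $\theta=b$ and $|\theta-c|\le\tau/2$. Condition D gives, for $i\le j$ and $\nu=0,1,2$,
\begin{equation}\label{decay}
e^{\theta(s_i-s_j)}\ge C^{-1}e^{-C(j-i)/W},\qquad\{\tau(s_j-s_i)\}^\nu e^{\theta(s_i-s_j)}\le Ce^{-(j-i)/(CW)} .
\end{equation}
Hence, if $j\ge N/(4L)$ and $i$ runs through a union of residue classes modulo $L$,
\begin{equation}\label{sums}
\sum_{i\le j}e^{\theta(s_i-s_j)}\asymp W,\qquad\sum_{i\le j}\{\tau(s_j-s_i)\}^\nu e^{\theta(s_i-s_j)}\le CW .
\end{equation}

Put $p_j=\lambda_j(u_j)$. The first lemma shows that a wrong provisional trend changes all the $p_j$ by about the same factor. Define
\[
\rho(q)=q\quad(q\ge r/W),\qquad\rho(q)=\frac rW\Bigl(\frac{qW}r\Bigr)^{\tau/(1+b)}\quad(q<r/W).
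\]
Note that $1+1/C\le\rho(2q)/\rho(q)\le C$.

\begin{lem}\label{LemThr}
Let $r=1$ or $r=o(W)$, and let $\rho=\rho(q)\to0$. There is an event $\Omega$, determined by the observations in $\cA$ and not depending on $q$, with $P(\Omega)\to1$, such that the following hold uniformly in $j\in\cJ$.
\begin{enumerate}
\item[(a)] $E[p_j^{2B+2};\Omega]\le C\rho^{2B+2}$.
\item[(b)] If $N\rho/r\to\infty$, then for all but $o(N)$ indices $j$ we have $P\{p_j<\eps\rho\}\le C\eps$ for all $\eps>0$.
\item[(c)] If $Nq/r\to\infty$ and $|b-c|\log(e\tau)=o(\tau)$, then $\rho\sim q$. If also $r\to\infty$, then $p_j/q\to1$ in probability for the indices in (b).
\end{enumerate}
\end{lem}

\begin{proof}
Write $S_h(\theta)=\sum_{i\in\cA,\,i\le h}e^{\theta(s_i-s_h)}$ and $z=\log^+(r/(qW))$. By \eqref{sums}, $\mu_{j,h}\asymp qWe^{(1+b)(s_h-s_j)}$. By Condition D, consecutive values have bounded ratio. So if the index $h$ of step (ii) exists, then
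\[
\mu:=\mu_{j,h}\asymp\max(r,qW)\le C+o(W),\qquad(1+b)(s_h-s_j)=z+O(1).
\]
Let $\xi$ be the variable of Lemma \ref{LemOS} for this $h$ and the rank $\lceil\mu\rceil$. Then
\begin{equation}\label{pj}
p_j=\xi\,q\,\frac{\lceil\mu\rceil}\mu\,\frac{S_h(b)}{S_h(c)}\,e^{(b-c)(s_h-s_j)}\asymp\xi\,q\,e^{z(1-\tau/(1+b))}=\xi\rho .
\end{equation}
If $h$ does not exist, $p_j=0$. Thus (a) follows from Lemma \ref{LemOS}.

For (b) it remains to see that $h$ exists for all but $o(N)$ indices. If $\tau$ is bounded, then $qW/r\to\infty$ and $h=j$. If $\tau\to\infty$, then $z\le C\log^+(r/(\rho W))\le C\log\tau$. So $h$ exists as soon as $N-j\ge CW\log\tau$, and $W\log\tau=o(N)$.

In (c) we have $z\le\log\tau$ and $|1+b-\tau|\le|b-c|$, so $\rho\sim q$. Also $(b-c)(s_h-s_j)\to0$, and $S_h(b)/S_h(c)\to1$ by \eqref{sums}. Now use the equality in \eqref{pj}.
\end{proof}

Next we condition on the thresholds. Sums over $j$ run through $\cJ$. Put $w_j=w_j(c)$, $c^-=\max(-c,0)$ and
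\[
\Pi=\sum_jp_j,\qquad\Delta=\sum_jp_j\,\omega(e^{c^-}p_j),\qquad G=\max_j\,w_j\sum_{i\in\cB,\,i\le j}e^{c(s_i-s_j)} .
\]
We have $G=1$ if $g=0$. For the lags used below, $1\le G\le Ce^{\kappa g/W}$ by \eqref{sums} and Condition D. Since $\omega(t\rho)\le\bar\omega(\rho)\max(1,t)^B$, Lemma \ref{LemThr}(a) gives
\begin{equation}\label{PiDelta}
\Pi=O_P(N\rho),\qquad\Delta=O_P(N\rho\,\bar\omega(\rho)),\qquad\sum_jp_j^2=O_P(N\rho^2).
\end{equation}

\begin{lem}\label{LemCount}
Let the thresholds be non-random and $0\le a_j\le1$. Put $Z=\sum_ja_jI_{\{X_j>u_j\}}$ and $T=\sum_ja_jw_jY_j$, so that $\Phi(c)=Z-T$.
\begin{enumerate}
\item[(a)] Each of $Z$ and $T$ has mean within $\Delta$ of $\sum_ja_jp_j$. Each has the form $\sum_{i\in\cB}f_i(X_i)$ with $f_i\ge0$ and
\[
\sum_iEf_i(X_i)^\nu\le A\,\nu!\,G^{\nu-1}\Pi,\qquad\nu=1,2,\dots
\]
\item[(b)] If $g=0$, then $\bigl|\Var\Phi(c)-\sum_ja_j^2(1-w_j)p_j\bigr|\le5\Delta+C\sum_jp_j^2$.
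\end{enumerate}
\end{lem}

\begin{proof}
The statement on means follows from \eqref{model}, because $\lambda_i(u_j)\le e^{c^-}p_j$ for $i\le j$. The moment bound for $Z$ is clear. For $T$ we have $f_i(x)=\sum_{j\ge i+g}a_jw_jI_{\{x>u_j\}}$, so by \eqref{crude}
\[
Ef_i(X_i)^\nu\le A\,\nu!\sum_{i+g\le j_1\le\dots\le j_\nu}e^{cs_i}w_{j_1}\cdots w_{j_\nu}\Lambda(u_{j_\nu}).
\]
Summation over $i$ turns $e^{cs_i}w_{j_1}$ into $e^{cs_{j_1}}$. Summation over $j_1$ then turns $e^{cs_{j_1}}w_{j_2}$ into at most $Ge^{cs_{j_2}}$, and so on. This proves (a).

For $g=0$ write $\Phi(c)=\sum_iD_i$, where
\[
D_i=\sum_ja_je_j(i)I_{\{X_i>u_j\}},\qquad e_j(i)=I_{\{i=j\}}-w_jI_{\{i\le j\}} .
\]
For the weights $e^{cs_i}$ on $\cB$, the vectors $e_j$ are orthogonal and have squared norms $e^{cs_j}(1-w_j)$. Hence replacing $\bar F_i$ by $\lambda_i$ in
\[
\sum_iED_i^2=\sum_{j,j'}a_ja_{j'}\sum_ie_j(i)e_{j'}(i)\bar F_i(u_j\vee u_{j'})
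\]
gives $\sum_ja_j^2(1-w_j)p_j$. For $i\le j'\le j$ the replacement changes $\bar F_i$ by at most $e^{cs_i}\Lambda(u_j)\omega(e^{c^-}p_j)$. Also $\sum_{j'<j}\sum_i|e_j(i)e_{j'}(i)|e^{cs_i}\le2e^{cs_j}$. So the total error is at most $5\Delta$.

Finally, $|ED_i|\le A\sum_j|e_j(i)|e^{c(s_i-s_j)}p_j$. The matrix applied here to $(p_j)$ has column sums at most $2$. Its row sums are bounded, by \eqref{decay} and $w_j\le C/W$. Schur's test gives $\sum_i(ED_i)^2\le C\sum_jp_j^2$.
\end{proof}

Put $d_j(\theta)=(\log w_j)'(\theta)=s_j-\bar s_{j-g}(\theta)$ and $d_j=d_j(c)$.

\begin{lem}\label{LemSlope}
In the setting of Lemma \ref{LemThr}(b), put $K=N\rho$ and $\ell=g/W$. Assume either that $L=2$, $a_j=1$, $g\le N/4$ and $e^{\kappa\ell}=o(K)$, or that $g=0$, $b-c=o(\tau)$ and $a_j=\tau(s_j-\bar s_{j-1}(b))$. If $\eta\to0$, then uniformly in $|\theta-c|\le\eta\tau/(1+\ell)$,
\[
-\Phi'(\theta)=(1+o_P(1))\sum_ja_jd_jp_j\asymp_PK(1+\ell)/\tau .
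\]
\end{lem}

\begin{proof}
By \eqref{sums} and Condition D, $0\le d_j(\theta)\le C(1+\ell)/\tau$ and $|d_j'(\theta)|\le C/\tau^2$, the latter being a weighted variance of the times. Hence
\[
w_j'(\theta)=w_j\{d_j+O(\eta(1+\ell)/\tau)\}.
\]
The $a_j$ are bounded. Apply Lemma \ref{LemCount}(a) with weights proportional to $a_j$ and to $a_jd_j$. With \eqref{PiDelta} it gives $-\Phi'(\theta)=\sum_ja_jd_jp_j+o_P(K(1+\ell)/\tau)$, and the upper bound follows.

We claim that $d_j\ge(1+\ell)/(C\tau)$ for at least $N/C$ indices $j\ge N/2$ in $\cB$. If $\ell\ge2\kappa^2$, then $d_j\ge s_j-s_{j-g}\ge\ell/(2\kappa\tau)$. Otherwise it suffices to treat $g=0$, since $d_j$ is non-decreasing in $g$. If $\tau\ge8\kappa^2$, the indices $i$ with $2\kappa^2W\le j-i<4\kappa^2W$ satisfy $s_j-s_i\ge\kappa/\tau$, and by \eqref{decay} they carry a fixed fraction of the weight. If $\tau<8\kappa^2$, then $d_j\asymp N^{-1}\sum_{i\in\cB,\,i\le j}(s_j-s_i)$. This expression is at most $1$ and non-decreasing in $j$. Its average over $\cB$ is at least a constant times the variance of the times in $\cB$. As the $s_i$ are monotone, that variance is within $O(L/N)$ of the variance of all the times. The claim follows.

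For these indices $a_j\ge1/C$. By Lemma \ref{LemThr}(b) and Markov's inequality, half of them have $p_j\ge\eps\rho$ with probability at least $1-C\eps-o(1)$. This gives the lower bound.
\end{proof}

\subsubsection*{Proof of consistency and of the upper bounds}

We begin with the record counts. By symmetry let $c\ge0$. Apply Lemma \ref{LemOS} with $L=1$ and rank $1$ to $Q_h=\max_{i\le h}X_i$. For $j>N/2$,
\[
P(\{X_j>Q_{j-1}\}\cap\Omega)\le A\,E[\lambda_j(Q_{j-1});\Omega]\le C/W,
\]
so $R^+=O_P(\tau)$. If $c\ge1$ and $h'-h\ge DW$ with $D\ge\kappa^2$, the event $Q_{h'}=Q_h$ forces $\lambda_{h'}(Q_{h'})\ge e^{(D/\kappa-\kappa)/2}\lambda_h(Q_h)$. By the same lemma this has probability at most $\eps$ for large $D$ and $N$. Cut the second half of the sample into blocks of length $\lceil DW\rceil$. With probability at least $1-2\eps$, half of the blocks contain a record. Hence $\tau=O_P(1+R^+)$.

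Next choose $x$ with $\sum_{i\ge N/2+1}\min(\lambda_i(x),p_0)=D$. One of these $X_i$ exceeds $x$ with probability at least $1-e^{-D/2}$. The remaining indices have $\lambda_j(x)\le3D/N$, so on average at most $3AD$ of them exceed $x$. Hence $R^-=O_P(1)$.

Thus, outside an event of arbitrarily small probability, the direction and the value of $b$ in step (iii) belong to a non-random set of bounded size, each member of which satisfies $c\ge-C$ and $1+b\asymp\tau$. By a union bound we may treat them as non-random when proving $O_P$ statements.

The same device applies to $q$. At the ends of the grid $\rho$ equals $1/2$ and $o(1/N)$. Since $E[Z_q;\Omega]\le CN\rho(q)$, a geometric sum shows that, with probability at least $1-C\eps-o(1)$, no $q$ with $N\rho(q)\le\eps k$ is selected. At the first grid point with $N\rho(q)\ge k/\eps$, Lemmas \ref{LemThr}(b) and \ref{LemCount}(a) give $Z_q=\Pi+o_P(k)\ge k$ with probability at least $1-C\sqrt\eps-o(1)$. Only boundedly many grid points lie in between. So we may take $q$ non-random with $N\rho\asymp k$.

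By Lemma \ref{LemCount}(a) and \eqref{PiDelta}, $\Phi(c)=O_P(k\bar\omega(k/N)+\sqrt{Gk})$. Apply Lemma \ref{LemSlope} with $\eta\to0$ slowly. Then $\Phi$ changes sign in the interval of that lemma with probability tending to one, and
\begin{equation}\label{general}
\hat c_{k,g}-c=O_P\Bigl(\frac\tau{1+g/W}\Bigl\{\bar\omega(k/N)+\bigl(e^{\kappa g/W}/k\bigr)^{1/2}\Bigr\}\Bigr),
\end{equation}
provided that $k/N\to0$, $g\le N/4$ and $e^{\kappa g/W}=o(k)$. Taking $g=0$ proves part 1 of Theorem \ref{ThmRate}.

For part 2, let $\hat\tau$ be the largest power of two not exceeding $1+|\hat c_{\lceil\sqrt N\rceil,0}|$. With probability tending to one, $\tau/3\le\hat\tau\le2\tau$, so we may again treat it as non-random. Replacing $|c|$ by $\hat\tau$ in \eqref{rate} changes the infimum by a bounded factor, as one sees by truncating $l$. Let $(p,l)$ attain the new infimum within a factor two, and put
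\[
k=\lceil Npe^{-l/2}\rceil,\qquad g=\lfloor lN/(8\kappa\hat\tau)\rfloor .
\]
Then $g\le N/4$, $1+g/W\asymp1+l$ and $e^{\kappa g/W}/k\le e^l/(Np)\to0$. Also $k/N\to0$, since otherwise $\omega(p)/(1+l)$ would not tend to zero, whereas $\psi_N\to0$. Now \eqref{general} gives the bound $O_P(\tau\psi_N)$.

For part 3, let $p^*=\sup\{p:Np\,\omega(p)^2\le\zeta\}$. Then $p^*\to0$ and $Np^*/\zeta\to\infty$. By monotonicity, $\{\zeta/(Np^*)\}^{1/2}\le\omega(p)+\{\zeta/(Np)\}^{1/2}$ for every $p$. Let $q^*$ be the largest grid point with $\rho(q^*)\le\eps p^*$. Lemma \ref{LemThr}(a) gives
\[
E\Bigl[\sum_{q\le q^*}\sum_jp_j\,\omega(e^{c^-}p_j)^2;\Omega\Bigr]\le CN\rho(q^*)\,\omega(\rho(q^*))^2\le C\eps\zeta .
\]
By the inequalities of Markov and Cauchy--Schwarz, $\Delta\le\sqrt{\Pi\zeta}$ for all $q\le q^*$, with probability at least $1-C\eps-o(1)$.

Bernstein's inequality \cite[Theorem 2.10]{BLM} says the following. If independent $f_i$ satisfy $\sum E|f_i|^\nu\le\nu!\,v/2$ for all $\nu\ge2$, their sum deviates from its mean by more than $\sqrt{2v\zeta}+\zeta$ with probability at most $2e^{-\zeta}$. Since $e^{-\zeta}\log^2N\to0$, we may assume that $Z$ and $T$ are within $3\sqrt{A\Pi\zeta}+\zeta$ of $\Pi$ for all $q\le q^*$. Then $\Pi\le10A(Z+\zeta)$ and $|\Phi_q(c)|\le20A\sqrt{\zeta(Z+\zeta)}$. So $c$ lies in all the intervals \eqref{intervals} with $q\le q^*$, and consequently $\hat c^{\,\rm a}$ lies in the one for $q^*$. Lemma \ref{LemSlope} and the monotonicity of $\Phi_{q^*}$ give $\hat c^{\,\rm a}-c=O_P(\tau\{\zeta/(Np^*)\}^{1/2})$. \qed

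\subsubsection*{Proof of the lower bounds in Theorem \ref{ThmRate}}

Put $p_1=4/(N\psi_N^2)$. Then $p_1\to0$, because $\psi_N=O(N^{-1/2})$ would force $1/p$ and $l$ to be bounded near the infimum in \eqref{rate}. Inserting $p=p_1e^l$ in \eqref{rate} shows that
\begin{equation}\label{omegalow}
\omega(\lambda)\ge\tfrac12\psi_N\min\{\tau,1+\log(\lambda/p_1)\},\qquad p_1\le\lambda\le p_0 .
\end{equation}
Let $P$ be given by $\Lambda(x)=e^{-x}$ and $\bar F_i=\min(1,\lambda_i)$. Put $p=e^3p_1$ and $z_i=\log(p/\lambda_i(x))$. If $|c|>1$, let $\sigma(x)$ be the point of $[0,1]$ nearest to $(x+\log p)/c=s_i+z_i/c$. Otherwise let $\sigma=0$. The function $\phi_i=\tau(s_i-\sigma)$ satisfies $|\phi_i|\le2\min(\tau,1+|z_i|)$ and has Lipschitz constant at most $2$. For $\delta=2\eps\psi_N$ define a law $\tilde P$ and a baseline by
\[
\tilde P\{X_i>x\}=\bar F_i(x)\exp\{\delta\phi_i(x)\min(z_i^+,1)\},\qquad\tilde\Lambda(x)=e^{-x-\delta\tau\sigma(x)} .
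\]
With trend $c+\delta\tau$ we get $\tilde\lambda_i=\lambda_ie^{\delta\phi_i}$.

For $z_i\ge1$, relation \eqref{model} holds with no error. For $z_i<1$ we have $\log(\tilde\lambda_i/p_1)\ge(1+|z_i|)/2$. If also $\tilde\lambda_i\le p_0$ and $\eps\le1/32$, then \eqref{omegalow} gives $|\delta\phi_i|\le\omega(\tilde\lambda_i)/2$. In particular $\lambda_i<1$, and \eqref{model} follows. Thus $\tilde P\in\cP(c+\delta\tau,\omega)$.

The two hazard rates of $X_i$ agree where $z_i<0$. Where $z_i>0$, a set of probability $p$, they equal $1$ and $1+O(\delta)$. So the Kullback--Leibler divergence of $\tilde P$ from $P$ is at most $CNp\delta^2\le C\eps^2$. For small $\eps$, Pinsker's inequality bounds the total variation distance by $1/2$, which proves the bound in part 2.

For part 3, repeat the construction for $\omega(p)=p^\beta/2$, with $N/\log\log N$ in place of $N$ in the definitions of $\psi_N$ and $p_1$. Choose $M\asymp\log N$ values of $\beta$ in a compact subinterval, such that successive values of $\psi_N$ differ by a factor of at least four. The intervals $(c+\eps\tau\psi_N,c+3\eps\tau\psi_N)$ are disjoint, and each divergence from $P$ is at most $C\eps^2\log\log N$. By Fano's inequality any estimator misses the correct interval, under one of the $M$ laws, with probability at least $1-(C\eps^2\log\log N+\log2)/\log M$. This exceeds $1/2$ for small $\eps$ and large $N$. \qed

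\subsubsection*{Proof of asymptotic normality}

Either bias condition gives $\bar\omega(k/N)=O(k^{-1/2})$. The indices divisible by $L$ satisfy Condition D with $2\kappa$ for large $N$. So Theorem \ref{ThmRate} gives $\tilde c-c=O_P(\tau/\sqrt k)$. Since $\tilde c$ is independent of the other observations, we may condition on it and assume that $b$ is non-random with $b-c=O(\tau/\sqrt k)$. Then $c^-\to0$ and $|b-c|\log(e\tau)=o(\tau)$, so $\rho\sim q=k/N$.

The weights satisfy $a_j\le C/\tau$ and $(1-w_j)a_j=d_j+o(1/\tau)$, because $d_j=(1-w_j)(s_j-\bar s_{j-1}(c))$. Put $V=\sum_ja_jd_jp_j$. Lemma \ref{LemSlope}, applied to $\tau\Phi$, gives $V\asymp_Pk/\tau^2$.

In part 1, $\Delta=o_P(\sqrt k)$ by \eqref{PiDelta}. In part 2 we have $r\to\infty$ and $r=o(\min(k,W))$, and \eqref{bias} gives
\[
\frac\Delta{\sqrt k}\le\frac1N\sum_j\frac{p_j}q\Bigl\{o(1)+C\bigl((e^{c^-}p_j/q)^B-1\bigr)^+\Bigr\}.
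\]
This is $o_P(1)$ by Lemma \ref{LemThr}(c) and the uniform integrability supplied by Lemma \ref{LemThr}(a).

Given the thresholds, $\Phi(c)$ is a sum of independent variables. By Lemma \ref{LemCount}, its mean is $o_P(\sqrt k/\tau)$, its variance is $V(1+o_P(1))$, and the third absolute moments have sum $O_P(k/\tau^3)$. Lyapunov's theorem gives $\Phi(c)/\sqrt V\dto\mathcal N(0,1)$. By Lemma \ref{LemSlope},
\[
\hat c^{\,\rm w}-c=(1+o_P(1))\,\Phi(c)/V,\qquad\hat I=(1+o_P(1))\,V .
\]
This proves \eqref{CLT} in both cases.

In part 2, Lemma \ref{LemThr} also gives $V=q\sum_j(s_j-\bar s_{j-1}(c))(s_j-\bar s_j(c))+o_P(k/\tau^2)$. We compare this with \eqref{info}. For the full sample, \eqref{sums} holds for every $j$ with $\min(j,W)$ in place of $W$, and with constants depending only on $\kappa$. So each term in \eqref{info} is at most $C/\tau^2$, and the claim in the proof of Lemma \ref{LemSlope} gives $I_N\asymp k/\tau^2$. By \eqref{decay}, the two omitted classes contribute at most $C(1+\min(j,W)/L)$ to the sums in \eqref{sums}. As $W\to\infty$, their omission changes the weighted means by at most $(C/L+o(1))/\tau$ for $j\ge N/L-1$. At most $3N/L+2$ indices lie outside $\cJ$. Hence $|V/I_N-1|\le C/L+o_P(1)$. The direction of time chosen by $\tilde c$ can differ from that in \eqref{info} only if $c\to0$. In that case \eqref{info} is asymptotic to $k$ times the variance of the times in either direction. \qed

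\subsubsection*{Proof of efficiency}

Let $c\ge0$, and let $P_0$ be given by $\Lambda(x)=e^{-x}$ and $\bar F_i=\min(1,\lambda_i)$. Put $q=k/N$ and $v_i=cs_i-\log q$, so that $\lambda_i(v_i)=q$. Let $\sigma(x)=\bar s_j$, where $j$ is the last index with $v_j<x$, or $j=1$ if there is none. Put $\phi_i=s_i-\sigma$. Since $\tau(s_j-\bar s_j)\le C$ and $v_{j+1}-v_j\le2\kappa$,
\begin{equation}\label{phib}
\tau|\phi_i(x)|\le C\min(\tau,1+|x-v_i|).
\end{equation}
Induction on $j$ gives $\sum_{i\le j}e^{cs_i}(s_i-\bar s_j)^2=\sum_{2\le i\le j}e^{cs_i}(s_i-\bar s_{i-1})(s_i-\bar s_i)$. Therefore
\begin{equation}\label{scores}
\sum_i\int_{v_i}^\infty\phi_i\lambda_i\,dx=0,\qquad\sum_i\int_{v_i}^\infty\phi_i^2\lambda_i\,dx=I_N .
\end{equation}
For $\delta=yI_N^{-1/2}=O(\tau/\sqrt k)$, take trend $c+\delta$ and baseline $\tilde\Lambda(x)=\int_x^\infty e^{-u-\delta\sigma(u)}du$. Then $\tilde\lambda_i(x)=\int_x^\infty\lambda_ie^{\delta\phi_i}$. Put $q_i=\tilde\lambda_i(v_i)$. By \eqref{phib} and \eqref{scores}, $q_i-q=O(q/\sqrt k)$ and $\sum_i(q_i-q)\to y^2/2$. Define $P_y$ by multiplying the density of $X_i$ by $e^{\delta\phi_i}$ above $v_i$, and by $(1-q_i)/(1-q)$ below. Then
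\[
\log\frac{dP_y}{dP_0}=yI_N^{-1/2}\sum_i\phi_i(X_i)I_{\{X_i>v_i\}}+\sum_iI_{\{X_i\le v_i\}}\log\frac{1-q_i}{1-q}.
\]
The first term is $yS_N$, where $S_N\dto\mathcal N(0,1)$ by \eqref{phib}, \eqref{scores} and Lyapunov's theorem. The second has mean $-y^2/2+o(1)$ and variance $o(1)$.

It remains to check the envelope. Above $v_i$, relation \eqref{model} holds with no error. At $x=v_i-z$ with $0\le z\le\log(1/q)$, both $P_y\{X_i>x\}$ and $\tilde\lambda_i(x)$ are of the form
\[
q_i+(\lambda_i(x)-q)\bigl\{1+O\bigl(k^{-1/2}\min(\tau,1+z)\bigr)\bigr\}.
\]
So $\tilde\lambda_i\sim\lambda_i$ uniformly on this range, and $\tilde\lambda_i>p_0$ to the left of it. The relative error in \eqref{model} is at most $Ck^{-1/2}\min(\tau,z)=o(1)$, and $z=\log(\tilde\lambda_i/q)+o(1)$. This gives \eqref{bias} for $tq\le p_0$. For $tq>p_0$, \eqref{bias} is a condition on $k$ and $N$ alone, which holds by assumption. \qed

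\subsubsection*{Proof of Theorem \ref{ThmRange}}

Put $M=\min(M_N/2,\sqrt{\log N})$ and define $D$ by $Ne^{-(2\beta+1)D}=M$. Choose $a\le M$ with $a\sim M$ such that $D/a-\frac12$ is an integer. Put $\delta=\beta e^{-\beta D}/2$, $c=aN$ and $c'=(1+\delta)c$. Then $\delta N^{\beta/(2\beta+1)}\to\infty$.

Let $X_i=ai+E_i$. Under $P$ the $E_i$ are standard exponential. Under $\tilde P$ their hazard rate is $1$ on $(0,D)$ and $1+\delta$ beyond. Clearly $P\in\cP(c,\omega)$. For $\tilde P$ take $\tilde\lambda_i(x)=e^{-D+(1+\delta)z}$ with $z=ai+D-x$. The relative error is zero for $z\le0$. For $0<z\le D$ it is at most $\delta z\le e^{-\beta D+\beta z}/2\le\tilde\lambda_i^\beta/2$. So $\tilde P\in\cP(c',\omega)$.

We first show that the ranks cannot separate these laws. Call $i$ hidden if $D<E_i<D+a/2$. Reveal which indices are hidden, and all the other $E_i$. The Kullback--Leibler divergence of these data is at most $CNe^{-D}\delta^2a^2e^{-a/2}$. Each hidden $X_i$ lies in a known interval $(a(j+\frac12),a(j+1))$ with $j$ an integer, and these intervals are distinct. Reveal it as well if its interval contains another observation, which has probability at most $2e^{-a/2}$. Each such disclosure has conditional divergence at most $C\delta^2$. The data now determine the ranks. By the chain rule their divergence is at most $CNe^{-D}\delta^2a^2e^{-a/2}\le CMa^2e^{-a/2}\to0$.

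Now fix $N$, an arbitrary test and $\eta>0$. Given integers $0\le n_0<n_1<\cdots$, map each cell $[j\eta,(j+1)\eta)$ linearly onto $[n_j,n_j+1)$. This map is strictly increasing and has a continuous generalized inverse, so the images of $P$ and $\tilde P$ stay in their classes. As $\eta\to0$, up to a vanishing error in total variation that does not depend on $(n_j)$, the observations fall in distinct cells and are independent and uniform within them.

For each $N$-element set of non-negative integers, and each of its $N!$ orderings, average the test over the corresponding unit cube. Colour the set by these averages, rounded to multiples of $\eta$. Ramsey's theorem says that for any finite colouring there is an infinite set all of whose $N$-element subsets have the same colour. Take it as $(n_j)$. Under both images the rejection probability then differs from that of one rank test by an amount that vanishes with $\eta$. This reduces the assertion to the case of rank tests. \qed

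\appendix
\section{Relation with the earlier conditions}\label{AppRel}

Consider finitely many fixed times. If $F_0$ is in a max-domain of attraction, then $\bar F_0(x-)/\bar F_0(x)\to1$ as $x\uparrow x^*$. Interpolation gives a continuous non-increasing $\Lambda\sim\bar F_0$. So \eqref{old} implies \eqref{model} for small $p_0$, with $\omega(0+)=0$. Only the absence of large atoms is used.

For asymptotic normality, Condition B of \cite{HKN} requires, with $U_s=(1/\bar F_s)^{\leftarrow}$, that
\[
\frac{U_0(tx)-U_0(t)}{a_0(t)}=\frac{x^\gamma-1}\gamma+\alpha_0(t)\{H(x)+o(1)\},
\]
and that $(U_s(t)-U_0(t))/a_0(t)$ have the same expansion with $x=e^{cs}$. Here $H$ is continuous, and $|\alpha_0|\to0$ varies regularly with some index $-\beta\le0$. The first expansion is locally uniform in $x$ \cite[Section 2.3]{HF}. Taking $x=e^{cs}(1\pm\eps|\alpha_0(t)|)$ gives, for large $t$ and also for $s=0$,
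\[
U_0\bigl(te^{cs}(1-\eps|\alpha_0(t)|)\bigr)<U_s(t)<U_0\bigl(te^{cs}(1+\eps|\alpha_0(t)|)\bigr).
\]
On inverting, we see that the error in \eqref{old} and the relative jumps of $\bar F_0$ are $o(|\alpha_0(1/\bar F_0)|)$. Suppose that $|\alpha_0|$ is asymptotically monotone, as it always is for $\beta>0$. Then for $B>\beta$ Potter's bounds give $\bar\omega(p)=o(|\alpha_0(1/p)|)$. So Theorem \ref{ThmAN} applies, with a centred limit, whenever $\sqrt k\,\alpha_0(N/k)$ is bounded. This covers all the sequences $k$ allowed in \cite{HKN}.

\section{Related approaches}\label{AppAlt}

\textbf{1. Heteroscedastic extremes.} In \cite{EHZ} the function $e^{cs}$ is replaced by a fixed continuous function on $[0,1]$, estimated from the times at which one common threshold is exceeded. Parametric versions, including the log-linear one, are shown in \cite{MBDK} to give consistent and asymptotically normal estimators. For bounded $c$, rank-based asymptotic normality is therefore not new. The theory has been extended to spatial dependence \cite{EFHNZ}, serial dependence \cite{BJ} and censoring \cite{BH}, none of which we treat. We know of no result of this kind for unbounded relative risk.

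\textbf{2. Records and proportional hazards.} The ratios $w_j(\theta)$ are those of Cox's partial likelihood \cite{Cox}. They are also the record probabilities in the model of Yang \cite{Yang}, where each distribution function is a geometrically growing power of a fixed one. That model constrains the whole distribution. Feuerverger and Hall \cite{FH} estimate a linear drift from record values, on a known scale of measurement.

\textbf{3. Optimality.} Lower bounds by perturbation of the far tail go back to Hall and Welsh \cite{HW}. The intersection of intervals is a form of Lepski's method \cite{Lep}. For the extreme value index of an i.i.d.\ sample, the iterated logarithm and its derivation from Fano's inequality are due to Carpentier and Kim \cite{CK}; see also \cite{BT}. The use of Ramsey's theorem to reduce a procedure to comparisons follows Moran, Snir and Manber \cite{MSM}.

\section{A lemma on order statistics}\label{AppOS}

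\begin{lem}\label{LemOS}
Assume Conditions D and R and $c\ge-C$. Let $\cA$ be a residue class modulo $L\ge1$, let $h\ge N/(4L)$ and let $1\le\nu\le C+o(W)$. Let $Q$ be the $\nu$-th largest of $\{X_i:i\in\cA,\,i\le h\}$, and put $\xi=\nu^{-1}\sum_{i\in\cA,\,i\le h}\lambda_i(Q)$. There is an event $\Omega$, determined by $\{X_i:i\in\cA,\,i\le N/(4L)\}$ and not depending on $h$ or $\nu$, with $P(\Omega)\to1$, such that
\[
P\{\xi<t\}\le At\quad(t>0),\qquad E[\xi^{2B+2};\Omega]\le C .
\]
If $\nu\to\infty$, then $\xi\to1$ in probability.
\end{lem}

\begin{proof}
Sums run over $i\in\cA$, $i\le h$. Choose $x_t$ with $\sum\lambda_i(x_t)=t\nu$, and let $Y=\sum I_{\{X_i>x_t\}}$. Then $\xi<t$ implies $Y\ge\nu$, and $\xi>t$ implies $Y<\nu$. Markov's inequality and \eqref{crude} give the first bound. If $\nu\to\infty$, then $\max\lambda_i(x_t)\le Ct\nu/W\to0$. So $EY\sim t\nu$, and Chebyshev's inequality gives $\xi\to1$.

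Choose $x_*$ with $\min_{i\le N}\lambda_i(x_*)=p_0$. Let $\Omega$ be the event that at least $p_0N/(32L^2)$ of the $X_i$ with $i\in\cA$, $i\le N/(4L)$ exceed $x_*$. By \eqref{crude}, $P(\Omega)\to1$. Put $t_0=p_0\nu^{-1}\sum e^{c(s_i-s_h)}\asymp W/\nu$, so that $\lambda_h(x_t)=p_0t/t_0$. On $\Omega$ we have $Q>x_*$, hence $\xi\le t_0e^{|c|}$. It suffices to prove that $P\{\xi>t\}\le Ct^{-B'}$ for $16\le t\le t_0e^{|c|}$, where $B'=2B+3$. We use
\[
P\{\xi>t\}\le e^\nu Ee^{-Y}\le\exp(\nu-EY/2).
\]
If $-C\le c<0$, all the $\lambda_i(x_t)$ are at most $Cp_0$. Then $EY\ge t\nu/C$, which is enough.

Let $c\ge0$. By \eqref{crude}, $EY\ge\nu\min(t,t_0)/2$. Suppose that $z=\log(t/t_0)\ge2\kappa$. By Condition D, $\lambda_i(x_t)\ge p_0$ whenever $h-i<Wz/(4L\kappa)$. This length is at most $h$, since $z\le\tau$. Therefore $EY\ge p_0Wz/(16L^2\kappa)\ge4B'z$, provided that $\eps_0\le p_0/(64L^2\kappa B')$. Averaging the two lower bounds on $EY$, we get in all cases
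\[
P\{\xi>t\}\le C\exp\{\nu-\nu\min(t,t_0)/8\}\,\max(1,t/t_0)^{-B'} .
\]
If $t_0\ge16$, the exponential is at most $e^{-\min(t,t_0)/16}\le C\min(t,t_0)^{-B'}$. If $t_0<16$, then $W\le C\nu$, so $\nu$ is bounded. In both cases the required bound follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BH} Bladt, M. and Henningsen, T. (2026). Censored heteroscedastic extremes. arXiv:2608.09736.
\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem{BT} Boucheron, S. and Thomas, M. (2015). Tail index estimation, concentration and adaptivity. \emph{Electron. J. Stat.} 9, 2751--2792.
\bibitem{BJ} B\"ucher, A. and Jennessen, T. (2024). Statistics for heteroscedastic time series extremes. \emph{Bernoulli} 30, 46--71.
\bibitem{CK} Carpentier, A. and Kim, A. K. H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. \emph{Statist. Sinica} 25, 1133--1144.
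\bibitem{Cox} Cox, D. R. (1972). Regression models and life-tables. \emph{J. R. Stat. Soc. B} 34, 187--220.
\bibitem{EFHNZ} Einmahl, J. H. J., Ferreira, A., de Haan, L., Neves, C. and Zhou, C. (2022). Spatial dependence and space-time trend in extreme events. \emph{Ann. Statist.} 50, 30--52.
\bibitem{EHZ} Einmahl, J. H. J., de Haan, L. and Zhou, C. (2016). Statistics of heteroscedastic extremes. \emph{J. R. Stat. Soc. B} 78, 31--51.
\bibitem{FH} Feuerverger, A. and Hall, P. (1996). On distribution-free inference for record-value data with trend. \emph{Ann. Statist.} 24, 2655--2678.
\bibitem{HF} de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
\bibitem{HKN} de Haan, L., Klein Tank, A. and Neves, C. (2015). On tail trend detection: modeling relative risk. \emph{Extremes} 18, 141--178. arXiv:1106.4149.
\bibitem{HW} Hall, P. and Welsh, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.} 12, 1079--1084.
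\bibitem{Lep} Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
\bibitem{MBDK} Mefleh, A., Biard, R., Dombry, C. and Khraibani, Z. (2020). Trend detection for heteroscedastic extremes. \emph{Extremes} 23, 85--115.
\bibitem{MSM} Moran, S., Snir, M. and Manber, U. (1985). Applications of Ramsey's theorem to decision tree complexity. \emph{J. ACM} 32, 938--949.
\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem{Yang} Yang, M. C. K. (1975). On the distribution of the inter-record times in an increasing population. \emph{J. Appl. Probab.} 12, 148--154.
\end{thebibliography}

\end{document}
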